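\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sS}{{\sf S}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sU}{{\sf U}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On the local classification of\\finite-dimensional linear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The topological classification of linear flows is shown to hold for germs: two
linear flows that are orbit equivalent near the origin are flow equivalent on
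the whole space. The H\"older exponents that a local equivalence and its inverse
can have are determined for every pair of linear flows, up to a borderline case.
Unipotent examples show that for linear actions of $\R^2$, local conjugacy does
not imply global conjugacy, and global conjugacy does not imply linear conjugacy.
\end{abstract}

\noindent
{\small {\bf Keywords.} Linear flow, local orbit equivalence, local core,
H\"older exponent, non-linear similarity.}

\noindent
{\small {\bf MSC2020.} 34A30, 34C41, 37C15, 37C85.}

\section{Introduction}

Let $\Phi_t=e^{tA}$ and $\Psi_t=e^{tB}$ be linear flows on finite-dimensional
real normed spaces $X$ and $Y$. As in \cite{BW}, call them $C^0$-{\bf orbit
equivalent} if a homeomorphism $h:X\to Y$ satisfies
\begin{equation}\label{eq:rel}
h(\Phi_t x)=\Psi_{\tau(t,x)}h(x)
\end{equation}
for all $t,x$, where each $\tau(\,\cdot\,,x)$ is an increasing homeomorphism of
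$\R$. Call them $C^0$-{\bf flow equivalent} if one can take
$\tau(t,x)=\alpha t$ with $\alpha\in\R^+$. Write
$X=X_\sS\oplus X_\sC\oplus X_\sU$ for the splitting into stable, central and
unstable spaces, let $A_\sC=A|_{X_\sC}$, and use the same notation in $Y$. Put
$$
\cA=\{\alpha\in\R^+ : A_\sC \text{ and } \alpha B_\sC \text{ are similar}\}\,.
$$
By the theorem of Kuiper \cite{Kuiper} and Ladis \cite{Ladis}, in the form proved
by Berger and Wynne \cite[Thm.~1.1]{BW}, either equivalence holds exactly when
\begin{equation}\label{eq:alg}
\dim X_\sS=\dim Y_\sS\,,\qquad \dim X_\sU=\dim Y_\sU\,,\qquad \cA\ne\varnothing\,.
\end{equation}

Equilibria of differential equations, however, are normally compared by means of
a homeomorphism defined only near the equilibrium. Accordingly, a {\bf local
equivalence} from $\Phi$ to $\Psi$ is a homeomorphism $h:U\to U'$ between open
neighbourhoods of $0$ in $X$ and $Y$, with $h(0)=0$, such that $h$ maps every
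$\Phi$-orbit segment lying in $U$ into a single $\Psi$-orbit, and $h^{-1}$ maps
every $\Psi$-orbit segment lying in $U'$ into a single $\Phi$-orbit. It is
{\bf oriented} if it preserves the direction of time; see Section \ref{sec2}.
Nothing is required of an orbit that leaves $U$ and later returns. The main
result of this article is the following {\bf local classification theorem}.

\begin{theorem}\label{thmA}
For linear flows $\Phi,\Psi$ the following are equivalent:
\begin{enumerate}
\item there is an oriented local equivalence from $\Phi$ to $\Psi$;
\item $\Phi,\Psi$ are $C^0$-orbit equivalent;
\item $\Phi,\Psi$ are $C^0$-flow equivalent;
\item condition \eqref{eq:alg} holds.
\end{enumerate}
A local equivalence, oriented or not, exists if and only if \eqref{eq:alg} holds
for $(A,B)$ or for $(A,-B)$.
\end{theorem}

The new implication is (i)$\Rightarrow$(iv), and its difficulty lies with the
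Jordan blocks on the imaginary axis. In \cite{BW,He,Kuiper,Ladis} their sizes
are detected by orbits that travel very far and then come back. For the
nilpotent block $J_3$, for instance, the orbit of $(0,1,-\varepsilon)$ returns
to $(0,-1,-\varepsilon)$, but only after its first coordinate has reached
$1/(2\varepsilon)$. A germ cannot see this. If the orbit segments defining the
cores of \cite{BW} are confined to a bounded set, then these cores no longer
distinguish $J_4\oplus J_2$ from $J_3\oplus J_3$. The proof below uses a
different invariant, namely how often an orbit can approach $0$ while staying in
$U$. It does not rely on the global theorem.

It is natural to ask next how regular a local equivalence can be. Assume
\eqref{eq:alg}, and list the non-zero real parts of the eigenvalues of $A$ and
$B$, with multiplicity, as $\lambda_1\le\dots\le\lambda_d$ and
$\mu_1\le\dots\le\mu_d$. Then $r_j:=\mu_j/\lambda_j>0$ for all $j$. Note that
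$\cA=\R^+$ if $A_\sC$ is nilpotent (which includes $X_\sC=\{0\}$), and that
$\cA$ is a singleton otherwise.

\begin{theorem}\label{thmB}
Assume \eqref{eq:alg}, and let $0<\beta,\gamma<1$.
\begin{enumerate}
\item If there is an oriented local equivalence $h$ such that $h$ is
$\beta$-H\"older and $h^{-1}$ is $\gamma$-H\"older, then some $\alpha\in\cA$
satisfies
\begin{equation}\label{eq:hol}
\beta\le\alpha r_j\le 1/\gamma\qquad\forall j=1,\dots,d\,.
\end{equation}
\item Let $\alpha\in\cA$ satisfy \eqref{eq:hol}. Assume that all these
inequalities are strict, or that $A$ and $B$ are diagonalisable over $\C$ on
$X_\sS\oplus X_\sU$ and $Y_\sS\oplus Y_\sU$. Then there is a homeomorphism
$h:X\to Y$ with $h\circ\Phi_t=\Psi_{\alpha t}\circ h$ for all $t$, such that on
bounded sets $h$ is $\beta$-H\"older and $h^{-1}$ is $\gamma$-H\"older.
\end{enumerate}
\end{theorem}

Thus for $d\ge1$ the supremum of all $\beta$ for which $h$ and $h^{-1}$ can both
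be $\beta$-H\"older is
$$
\beta^*=\begin{cases}
\sqrt{\min_j r_j/\max_j r_j} & \text{if } \cA=\R^+,\\[1mm]
\min_j\min\{\alpha r_j,\,1/(\alpha r_j)\} & \text{if } \cA=\{\alpha\}\,.
\end{cases}
$$
This number is the same for local orbit equivalence as for global flow
equivalence. For the saddles generated by $\mathrm{diag}\,[-1,1]$ and
$\mathrm{diag}\,[-4,1]$, for example, $\beta^*=\frac12$. Taking the product of
each with the same planar rotation lowers $\beta^*$ to $\frac14$. Whether
$\beta^*$ is attained when the hyperbolic parts are not diagonalisable is not
decided here.

For central flows, Theorem \ref{thmA} says that local, global and linear
equivalence all coincide. One might hope for the same with several commuting
generators, but this already fails for two.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item There are two unipotent linear actions of $\R^2$ on $\R^6$ that are locally
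conjugate at $0$ but not topologically conjugate.
\item There are two unipotent linear actions of $\R^2$ on $\R^8$ that are
topologically conjugate but not linearly conjugate.
\end{enumerate}
Both negative assertions persist if one of the actions is composed with an
automorphism of $\R^2$.
\end{theorem}

Section \ref{sec2} constructs the time change of a local equivalence. Section
\ref{sec3} introduces local cores, which detect the sizes of Jordan blocks, and
Section \ref{sec4} deals with their frequencies. Theorems \ref{thmA} and
\ref{thmB} are proved in Section \ref{sec5}, which ends with a comparison to
earlier work. Theorem \ref{thmC} is proved in Section \ref{sec6}.

Throughout, $\R^+=(0,\infty)$, $J_m$ is the nilpotent Jordan block of size $m$,
$\Fix\Phi=\ker A$, and $\Per_T\Phi=\{x:\Phi_Tx=x\}$. The minimal period of a
non-fixed periodic point $x$ is $T_x$. The closed balls of radius $\rho$ about
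$0$ are $X(\rho)$ and $Y(\rho)$. The letter $C$ stands for positive constants.
The only non-elementary tool is invariance of domain \cite[Thm.~2B.3]{Hatcher},
in the form that a non-empty $m$-manifold can be injected continuously into an
$n$-manifold only if $m\le n$.

\section{Local orbit equivalence}\label{sec2}

The definition of a local equivalence does not mention a time change, but it
produces a continuous one away from the fixed points.

\begin{lem}\label{lem:tau}
Let $h:U\to U'$ be a local equivalence. Then $h(U\cap\Fix\Phi)=U'\cap\Fix\Psi$.
On the set of all $(t,x)$ such that $x\notin\Fix\Phi$ and $\Phi_sx\in U$ for all
$s$ between $0$ and $t$, there is a unique continuous function $\tau$ satisfying
$\tau(0,x)=0$ and \eqref{eq:rel}. Moreover:
\begin{enumerate}
\item $\tau(t+s,x)=\tau(t,x)+\tau(s,\Phi_tx)$, and $\tau(\,\cdot\,,x)$ is strictly
monotone, in a direction that is locally constant in $x$;
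\item if the forward orbit of $x$ lies in a compact subset of $U$, then
$|\tau(t,x)|\to\infty$ as $t\to+\infty$, and likewise for backward orbits;
\item if $x$ is periodic with orbit in $U$, then $T_{h(x)}=|\tau(T_x,x)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in U\setminus\Fix\Phi$. A short segment through $x$ has more than one
point, hence so does the orbit of $h(x)$. The same applies to $h^{-1}$, which
proves the first assertion.

Choose a flow box at $h(x)$, that is, a transversal disc $\Sigma$ and $\delta>0$
such that $(s,y)\mapsto\Psi_sy$ maps $(-\delta,\delta)\times\Sigma$
homeomorphically onto a neighbourhood of $h(x)$. The times at which an orbit
meets $\Sigma$ are at least $\delta$ apart, so they are countable. Hence the
$\Sigma$-coordinate is constant on any connected subset of the box that lies in
one orbit. For $x'$ near $x$ and small $|t|$, let $\tau(t,x')$ be the difference
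of the $s$-coordinates of $h(\Phi_tx')$ and $h(x')$. This function is
continuous, is injective in $t$, and satisfies \eqref{eq:rel}.

A non-fixed point has a discrete stabiliser, so there is at most one continuous
solution $t\mapsto\tau(t,x)$ of \eqref{eq:rel} that vanishes at $0$. The local
solutions therefore fit together along compact segments. This gives $\tau$, its
continuity, and the identity in (i). A continuous, locally injective function on
an interval is strictly monotone. Its direction is given by the sign of
$\tau(t,x)$ for a small $t>0$, which is locally constant in $x$.

In (ii), suppose that $\tau(t,x)\to s\in\R$. Then $h(\Phi_tx)$ converges to the
non-fixed point $\Psi_sh(x)$, which lies in $U'$ by compactness. So $\Phi_tx$
converges to a non-fixed point, which is impossible. Finally, (iii) holds
because $\Psi_{\tau(t,x)}h(x)=h(x)$ exactly when $\Phi_tx=x$.
\end{proof}

To say that $h$ is oriented means that every $\tau(\,\cdot\,,x)$ is increasing.
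In that case $h^{-1}$ is oriented too, and $h$ is also an oriented local
equivalence between the time-reversed flows.

Say that $h$ {\bf matches} subspaces $E\subset X$ and $F\subset Y$ if, for all
sufficiently small $x$, one has $x\in E$ exactly when $h(x)\in F$. Matched
subspaces have equal dimension, and intersections of matched subspaces are
matched. By Lemma \ref{lem:tau}, $h$ matches $\Fix\Phi$ and $\Fix\Psi$.

\begin{lem}\label{lem:or}
If $h$ is a local equivalence from $\Phi$ to $\Psi$, then a restriction of $h$,
or else a linear map, is an oriented local equivalence from $\Phi$ to $\Psi$ or
to the time reversal of $\Psi$.
\end{lem}

\begin{proof}
Since $h$ matches $X$ with $Y$ and $\ker A$ with $\ker B$, the operators $A,B$
have equal rank. Restrict $h$ to a ball $U$. If the rank is at least $2$, then
$U\setminus\Fix\Phi$ is connected, and Lemma \ref{lem:tau}(i) applies. Rank $0$
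is trivial. An operator of rank $1$ is similar to $J_2\oplus0$ or to
$[a]\oplus0$ with $a\ne0$. Non-trivial half-orbits converging to $0$ exist only
in the second case, and by Lemma \ref{lem:tau}(ii) they exist for both flows or
for neither. Hence $A$ is similar to a non-zero real multiple of $B$.
\end{proof}

\section{Local cores of linear flows}\label{sec3}

Choose Jordan coordinates $X_\sC=\bigoplus_j\K_j^{m_j}$ in which $A$ acts on the
$j$-th summand as $\imath\omega_j+J_{m_j}$. Here $\omega_j\ge0$, with $\K_j=\R$
if $\omega_j=0$ and $\K_j=\C$ otherwise. The $j$-th component of $\Phi_tx$ is
\begin{equation}\label{eq:jet}
e^{\imath\omega_jt}\bigl(p_j(t),p_j'(t),\dots,p_j^{(m_j-1)}(t)\bigr)\,,
\end{equation}
where $p_j$ is a polynomial over $\K_j$ of degree less than $m_j$. Every such
family $(p_j)$ comes from exactly one $x\in X_\sC$.

None of the theorems depends on the norms. From now on, use a Euclidean norm
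$|\cdot|$ that is the standard one in these coordinates, makes
$X_\sS,X_\sC,X_\sU$ orthogonal, and satisfies $\langle Ax,x\rangle<0$ on
$X_\sS\setminus\{0\}$ and $\langle Ax,x\rangle>0$ on $X_\sU\setminus\{0\}$. Do
the same in $Y$.

For $n\ge0$, let $V_n^\Phi$ be the sum of the first coordinate axes
$\K_j\times\{0\}$ of all blocks with $m_j>n$. Thus $V_0^\Phi$ is the union of
all bounded orbits, and $\Phi$ acts on it by isometries. A point of $X_\sC$ with
bounded forward orbit lies in $V_0^\Phi$.

Let $U$ be an open neighbourhood of $0$, and $n\ge1$. The $n$-th {\bf local
core} $C_n(\Phi,U)$ consists of all $v\in U\cap V_0^\Phi\setminus\{0\}$ for which
there are a compact set $K\subset U$, a number $\delta>0$, points $x_k\to v$, and
times $0<t_{k,1}<\dots<t_{k,n}$ such that
\begin{itemize}
\item[(a)] $\Phi_tx_k\in K$ for $0\le t\le t_{k,n}$;
\item[(b)] $\Phi_{t_{k,i}}x_k\to0$ as $k\to\infty$, for $1\le i\le n$;
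\item[(c)] $\max\{|\Phi_tx_k|:t_{k,i}\le t\le t_{k,i+1}\}\ge\delta$ for $1\le i<n$.
\end{itemize}
In words, orbits starting near $v$ pay $n$ separate visits to the origin without
leaving $K$. After rescaling time, these visits become zeros of polynomials.

\begin{lem}\label{lem:core}
The set $C_n(\Phi,U)$ is contained in $V_n^\Phi$, and it contains every
sufficiently small non-zero element of $V_n^\Phi$.
\end{lem}

\begin{proof}
Let $v\in C_n(\Phi,U)$ and $T_k=t_{k,n}$. Then $T_k\to\infty$, since otherwise
(b) would give $\Phi_Tv=0$ for some $T$. The stable component of $x_k$ and the
unstable component of $\Phi_{T_k}x_k$ tend to $0$. Hence both components of
$\Phi_tx_k$ tend to $0$ uniformly on $[0,T_k]$.

Let $p_{k,j}$ be the polynomials of $x_k$, and put $q_{k,j}(s)=p_{k,j}(sT_k)$. By
(a), the $q_{k,j}$ are uniformly bounded on $[0,1]$. Passing to a subsequence,
they converge, with all derivatives, to polynomials $q_j$ of degree less than
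$m_j$, and $t_{k,i}/T_k\to s_i$ for each $i$. Since
$p_{k,j}^{(l)}(sT_k)=T_k^{-l}q_{k,j}^{(l)}(s)$, formula \eqref{eq:jet} gives
$$
|\Phi_{sT_k}x_k|^2\to\sum\nolimits_j|q_j(s)|^2\qquad\text{uniformly on }[0,1]\,.
$$
By (b), every $q_j$ vanishes at $s_1,\dots,s_n$. By (c), these points are
distinct. So $q_j=0$ whenever $m_j\le n$. As $q_j(0)$ is the first coordinate
$v_j$ of $v$ in the $j$-th block, it follows that $v\in V_n^\Phi$.

Conversely, let $v\in V_n^\Phi\setminus\{0\}$ and $c(s)=\prod_{i=1}^n(1-s/i)$.
Let $x_k\in X_\sC$ have the polynomials $p_{k,j}(t)=c(t/k)v_j$. This is
permissible because $v_j=0$ when $m_j\le n$. Then $x_k\to v$, and
$|\Phi_{sk}x_k|\to|c(s)|\,|v|$ uniformly on $[0,n]$. For large $k$, conditions
(a)--(c) hold with $t_{k,i}=ik$, a small $\delta$, and
$K=X\bigl(2|v|\max_{[0,n]}|c|\bigr)$. Finally, $K\subset U$ if $v$ is small.
\end{proof}

\begin{lem}\label{lem:match}
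An oriented local equivalence $h:U\to U'$ matches $X_\sS$ with $Y_\sS$, $X_\sU$
with $Y_\sU$, and $V_n^\Phi$ with $V_n^\Psi$ for every $n\ge0$.
\end{lem}

\begin{proof}
By symmetry, it suffices to show that $h$ maps small elements of each space into
the corresponding one. Let $X(\rho)\subset U$. If $0\ne x\in X_\sS\cap X(\rho)$,
then the forward orbit of $x$ stays in $X(\rho)$ and tends to $0$. By Lemma
\ref{lem:tau}(ii), its image is the entire forward orbit of $h(x)$, so
$h(x)\in Y_\sS$. The space $X_\sU$ is treated in the same way. Likewise, if
$x\in V_0^\Phi\cap X(\rho)$, then the entire orbit of $h(x)$ lies in the compact
set $h(X(\rho))$, so $h(x)\in V_0^\Psi$.

Now let $n\ge1$, and let $v\in V_n^\Phi\setminus\{0\}$ be small. By Lemma
\ref{lem:core}, there are $K,\delta,x_k,t_{k,i}$ satisfying (a)--(c). By (b),
$x_k\notin\Fix\Phi$ for large $k$. The set $h(K)$, the points $h(x_k)$ and the
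times $\tau(t_{k,i},x_k)$ satisfy (a)--(c) for $\Psi$ and $h(v)$, because $|h|$
is bounded away from $0$ on $\{x\in K:|x|\ge\delta\}$. Since also
$h(v)\in V_0^\Psi\setminus\{0\}$, it follows that
$h(v)\in C_n(\Psi,U')\subset V_n^\Psi$.
\end{proof}

\section{Bounded orbits}\label{sec4}

The spaces $V_n^\Phi$ carry no information about the frequencies $\omega_j$.
These are controlled by the next lemma, according to which all periods are
stretched by one common factor, whatever their rational dependencies.

\begin{lem}\label{lem:per}
For every oriented local equivalence $h$ there is an $\alpha\in\R^+$ such that
$T_{h(x)}=\alpha T_x$ for all sufficiently small non-fixed periodic points $x$.
Consequently, $h$ matches $\Per_T\Phi$ and $\Per_{\alpha T}\Psi$ for every
$T\in\R^+$.
\end{lem}

\begin{proof}
Let $X(\rho)\subset U$ and $\Omega=V_0^\Phi\cap X(\rho)\setminus\Fix\Phi$. If
$\Omega$ is empty, any $\alpha$ will do. Otherwise $\Fix\Phi$ has codimension at
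least $2$ in $V_0^\Phi$, so $\Omega$ is connected.

Fix $x\in\Omega$. Since $h(x)\in V_0^\Psi\setminus\Fix\Psi$, there are a
coordinate function $f:V_0^\Psi\to\C$ and an $\omega>0$ with
$f\circ\Psi_s=e^{\imath\omega s}f$ and $f(h(x))\ne0$. The flow $\Phi$ is
isometric on the compact set $V_0^\Phi\cap X(\rho)$, and $f\circ h$ is uniformly
continuous there. Hence every $x'\in\Omega$ close enough to $x$ satisfies
$$
\bigl|f(h(\Phi_tx'))-f(h(\Phi_tx))\bigr|<|f(h(x))|\qquad\forall t\in\R\,.
$$
Dividing by $f(h(\Phi_tx))=e^{\imath\omega\tau(t,x)}f(h(x))$ shows that the
continuous curve
$$
t\mapsto\frac{f(h(x'))}{f(h(x))}\,e^{\imath\omega(\tau(t,x')-\tau(t,x))}
$$
stays in the open right half-plane. Thus $|\tau(t,x')-\tau(t,x)|<\pi/\omega$ for
all $t$.

Boundedness of $\tau(\,\cdot\,,x')-\tau(\,\cdot\,,x)$ is an equivalence relation
on $\Omega$, and its classes have just been shown to be open. So there is only
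one class. If $x\in\Omega$ is periodic, then $\tau(kT_x,x)=kT_{h(x)}$ for all
$k\in\N$ by Lemma \ref{lem:tau}, and hence $\tau(t,x)/t\to T_{h(x)}/T_x$ as
$t\to+\infty$. This limit is therefore the same for all periodic $x\in\Omega$.
The last assertion follows because $h$ and $h^{-1}$ preserve fixed points and
small periodic orbits.
\end{proof}

\section{Proof of the classification theorems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmA}]
The implication (iii)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(i),
note that $h(0)\in\Fix\Psi$, so that $h-h(0)$ is again an orbit equivalence. The
classical implication (iv)$\Rightarrow$(iii) is contained in Theorem
\ref{thmB}(ii), which is proved independently below.

Assume (i). By Lemma \ref{lem:match}, the stable dimensions agree, and so do the
unstable ones. For $n\ge0$ and $\omega\ge0$, let $\nu_n^\Phi(\omega)$ be the
number of blocks with $\omega_j=\omega$ and $m_j>n$. Then
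$\dim(V_n^\Phi\cap\Fix\Phi)=\nu_n^\Phi(0)$, and for $\omega>0$,
$$
\dim\bigl(V_n^\Phi\cap\Per_{2\pi/\omega}\Phi\bigr)
=\nu_n^\Phi(0)+2\sum\nolimits_{k\in\N}\nu_n^\Phi(k\omega)\,.
$$
Take $\alpha$ from Lemma \ref{lem:per}, and put
$g_n(\omega)=\nu_n^\Phi(\omega)-\nu_n^\Psi(\omega/\alpha)$. Lemmas
\ref{lem:match} and \ref{lem:per} give $g_n(0)=0$ and
$\sum_{k\in\N}g_n(k\omega)=0$ for every $\omega>0$. The function $g_n$ has finite
support, and the last identity would fail at the largest point of that support.
So $g_n=0$ for all $n$. Hence $A_\sC$ and $\alpha B_\sC$ have the same Jordan
blocks, that is, $\alpha\in\cA$. This proves (iv). The final assertion of the
theorem now follows from Lemma \ref{lem:or}.
\end{proof}

The conjugacy in Theorem \ref{thmB}(ii) is built from power maps and the
following known straightening; cf.\ \cite{BW2,MM}.

\begin{prop}\label{prop:str}
Let $M$ be a linear operator on a finite-dimensional space $E$, all of whose
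eigenvalues have the same real part $a\ne0$. There is a homeomorphism $g$ of $E$
with $g(e^{at}x)=e^{tM}g(x)$, such that $g,g^{-1}$ are $\theta$-H\"older on
bounded sets for every $\theta<1$. If $M$ is diagonalisable over $\C$, then
$g,g^{-1}$ are Lipschitz.
\end{prop}

\begin{proof}
Reversing time if necessary, assume $a>0$. Choose a Euclidean norm with
$\langle Mx,x\rangle\ge c|x|^2$ for some $c>0$. Every non-zero orbit crosses the
unit sphere exactly once, and transversally. So $g(0)=0$ and
$g(e^{at}u)=e^{tM}u$ for $|u|=1$ define a homeomorphism, which is a
diffeomorphism away from $0$. Write $R=M-a\,\mathrm{id}$. The derivative of $g$
at $e^{at}u$ acts by
$$
a\dot t\,u+\dot u\ \longmapsto\ e^{tR}(\dot t\,Mu+\dot u)
\qquad(\dot t\in\R,\ \dot u\perp u)\,.
$$
By transversality and compactness, this map and its inverse have norm at most
$C\max_\pm\|e^{\pm tR}\|\le C(1+|t|)^{\dim E}$. This bound can be replaced by a
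constant if $M$ is diagonalisable. For $x=e^{at}u$, and also for $x=e^{tM}u$, one
has $|t|\le C\bigl|\log|x|\bigr|$. Hence
$\|Dg^{\pm1}(x)\|\le C_\theta|x|^{\theta-1}$ on bounded sets. Integration along
line segments completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
Apply Proposition \ref{prop:str} separately for each non-zero real part of an
eigenvalue. This conjugates the hyperbolic parts of $\Phi_t$ and
$\Psi_{\alpha t}$ to $\mathrm{diag}\,[e^{\lambda_jt}]$ and
$\mathrm{diag}\,[e^{\alpha\mu_jt}]$. These two flows are conjugated by
$x_j\mapsto\mathrm{sign}(x_j)|x_j|^{\alpha r_j}$. On bounded sets this map is
H\"older with exponent $\min_j\min\{1,\alpha r_j\}$, and its inverse with
exponent $\min_j\min\{1,1/(\alpha r_j)\}$. Compose the three maps, and take the
product with a linear conjugacy of the central parts. Passing through
Proposition \ref{prop:str} loses an arbitrarily small amount in the exponents,
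and loses nothing in the diagonalisable case.
\end{proof}

For the converse, the point is to find a single $\alpha$ that serves for all
$j$, although the time change may vary from orbit to orbit. Let
$e=\dim X_\sS=\dim Y_\sS$. Let $a_1\le\dots\le a_e$ and $b_1\le\dots\le b_e$ be
the absolute values of the negative $\lambda_j$ and $\mu_j$. For $c>0$, let
$X^{\ge c}$ and $X^{>c}$ be the spectral subspaces of $A$ belonging to real
parts $\le-c$ and $<-c$ respectively, and use the same notation in $Y$. Then
\begin{equation}\label{eq:dims}
\dim X^{\ge a_j}\ge e-j+1\,,\qquad\dim Y^{>b_j}\le e-j\,.
\end{equation}

\begin{lem}\label{lem:pass}
Let $h:U\to U'$ be an oriented $\beta$-H\"older local equivalence, and
$X(3\rho)\subset U$. Assume that $t_k\to+\infty$, that $\Phi_tx_k\in X(\rho)$ for
$0\le t\le t_k$, and that $x_k\to x\in X_\sS\setminus X^{>a_1}$ with
$h(x)\notin Y^{>b_1}$. Then $s_k:=\tau(t_k,x_k)\to+\infty$, and
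$$
\liminf\nolimits_{k\to\infty}s_k/t_k\ge\beta a_j/b_j\qquad\forall j=1,\dots,e\,.
$$
\end{lem}

\begin{proof}
For each $t>0$ one has $\liminf_ks_k\ge\lim_k\tau(t,x_k)=\tau(t,x)$. So
$s_k\to+\infty$ by Lemma \ref{lem:tau}(ii). Suppose that, along a subsequence,
$\lim s_k/t_k<\beta a_j/b_j$.

Let $F\subset Y_\sS$ be the spectral subspace of $B$ for real parts in
$[-b_j,0)$, and $Q:Y\to F$ the spectral projection. Recall from the proof of
Lemma \ref{lem:match} that $h$ maps $X_\sS\cap X(3\rho)$ into $Y_\sS$. Hence
$Qh(x)\ne0$. Denote the orbit of $Qh(x)$ by $O$.

Let $z\in X^{\ge a_j}$ with $|z|\le2\rho$. The orbit of $x_k+z$ stays in $U$
during $[0,t_k]$, so there are $\sigma_k\in\R$ with
$$
\Psi_{-s_k}h\bigl(\Phi_{t_k}(x_k+z)\bigr)=\Psi_{\sigma_k}h(x_k+z)\,.
$$
Also $\Psi_{-s_k}h(\Phi_{t_k}x_k)=h(x_k)$. Subtract these identities and apply
$Q$. For sufficiently small $\eta>0$ this gives
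$$
\bigl|\Psi_{\sigma_k}Qh(x_k+z)-Qh(x_k)\bigr|
\le C\|\Psi_{-s_k}Q\|\,|\Phi_{t_k}z|^\beta
\le C_\eta\,e^{(b_j+\eta)s_k-\beta(a_j-\eta)t_k}\to0\,.
$$
Now $\Psi$ contracts $F$ exponentially, and $Qh(x_k)\to Qh(x)\ne0$. So if
$Qh(x+z)\ne0$, then $(\sigma_k)$ is bounded, and in the limit $Qh(x+z)\in O$.
Thus
\begin{equation}\label{eq:orb}
Qh(x+z)\in O\cup\{0\}\qquad\forall z\in X^{\ge a_j}\cap X(2\rho)\,.
\end{equation}

Suppose first that $a_j=a_1$. Then the points $x+z$ cover $X_\sS\cap X(\rho)$,
whose image contains a neighbourhood of $0$ in $Y_\sS$. By \eqref{eq:orb},
$O\cup\{0\}$ contains a neighbourhood of $0$ in $F$. This is impossible, because
$O$ meets each sphere about $0$ only once.

Suppose next that $a_j>a_1$. Then $x\notin X^{\ge a_j}$, and hence
$Ax\notin X^{\ge a_j}$. So $(t,z)\mapsto h(\Phi_t(x+z))$ is injective near
$(0,0)\in\R\times X^{\ge a_j}$. For small $z$ one has $Qh(x+z)\ne0$, so by
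\eqref{eq:orb} this map takes its values in the manifold $O+Y^{>b_j}$. By
\eqref{eq:dims}, the domain has dimension at least $e-j+2$, and the target has
dimension at most $e-j+1$. This contradicts invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Assume $d\ge1$, as otherwise there is nothing to prove. Condition \eqref{eq:hol}
consists of the inequalities
\begin{equation}\label{eq:one}
\alpha b_j\ge\beta a_j\qquad\forall j=1,\dots,e\,,
\end{equation}
and of the three families obtained from them by reversing time in both flows, by
replacing $(\Phi,\Psi,h,\alpha,\beta)$ with $(\Psi,\Phi,h^{-1},1/\alpha,\gamma)$,
or by doing both.

\smallskip\noindent
{\em Case I: $A_\sC$ is not nilpotent.} The only element $\alpha$ of $\cA$ is the
constant of Lemma \ref{lem:per}. By symmetry, it suffices to prove
\eqref{eq:one}. Let $\Gamma$ be a small non-trivial periodic orbit, of minimal
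period $T$, and let $\Gamma'=h(\Gamma)$. Consider $x=v+z$ with $v\in\Gamma$ and
small $z\in X^{\ge a_j}$. Since $\Phi_{kT}x\to v$, it follows that
$\tau(T,\Phi_{kT}x)\to\tau(T,v)=\alpha T$. So $\tau(t,x)/t\to\alpha$ by Lemma
\ref{lem:tau}(i). The H\"older property now gives, for every $\eta>0$,
$$
\dist\bigl(\Psi_sh(x),\Gamma'\bigr)\le C_\eta\,e^{-(\beta a_j/\alpha-\eta)s}
\qquad\forall s\ge0\,.
$$
Hence the hyperbolic component of $h(x)$ lies in $Y^{\ge\beta a_j/\alpha}$. The
central component has a bounded forward orbit, so it lies in $V_0^\Psi$. There
the distance to $\Gamma'$ is constant along orbits, so this component lies on
$\Gamma'$. Thus $h$ injects the product of $\Gamma$ and a ball in $X^{\ge a_j}$
into $\Gamma'\times Y^{\ge\beta a_j/\alpha}$. It follows that
$\dim Y^{\ge\beta a_j/\alpha}\ge e-j+1$, which is \eqref{eq:one}.

\smallskip\noindent
{\em Case II: $A_\sC$ is nilpotent.} Here $\cA=\R^+$. Choose $\rho,\rho'>0$ with
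$X(3\rho)\subset U$, $Y(3\rho')\subset U'$ and $h(X(\rho))\subset Y(\rho')$. Pick
$x_\sS\in X_\sS\cap X(\rho/2)$ with $x_\sS\notin X^{>a_1}$ and
$h(x_\sS)\notin Y^{>b_1}$. This is possible because $h$ matches $X_\sS$ with
$Y_\sS$ and proper subspaces are nowhere dense. Pick
$x_\sU\in X_\sU\cap X(\rho/2)$ in the same way for the reversed flows. If one of
the two spaces is trivial, take the corresponding point to be $0$. Put
$$
x_k=x_\sS+\Phi_{-k}x_\sU\,,\qquad s_k=\tau(k,x_k)\,,
$$
and pass to a subsequence along which $s_k/k\to\alpha\in[0,\infty]$.

The segments $\{\Phi_tx_k:0\le t\le k\}$ lie in $X(\rho)$, and their two ends
converge to $x_\sS$ and $x_\sU$. Their images are $\Psi$-orbit segments of
duration $s_k$ in $Y(\rho')$, whose ends converge to $h(x_\sS)$ and $h(x_\sU)$.
If $X_\sS\ne\{0\}$, then Lemma \ref{lem:pass}, applied first to $h$ and then to
$h^{-1}$, gives $\alpha\ge\beta a_j/b_j$ and $1/\alpha\ge\gamma b_j/a_j$ for all
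$j$. If $X_\sU\ne\{0\}$, then the same segments traversed backwards give the
corresponding unstable inequalities, with the same $\alpha$. In particular
$0<\alpha<\infty$, and \eqref{eq:hol} holds.
\end{proof}

At the regular end of the scale, the passage from local to global is a matter of
rescaling, which is not available for topological or H\"older equivalences.

\begin{prop}\label{prop:lip}
Let $h$ be an oriented local equivalence. If $h$ is bi-Lipschitz, then there is
a bi-Lipschitz $C^0$-orbit equivalence $X\to Y$. If $h$ has an invertible
derivative at $0$, then this derivative is a $C^0$-orbit equivalence.
\end{prop}

\begin{proof}
The maps $h_k(x)=kh(x/k)$ are oriented local equivalences. Along a subsequence,
$h_k^{\pm1}\to H^{\pm1}$ uniformly on bounded sets, where $H:X\to Y$ is
bi-Lipschitz (by the Arzel\`a--Ascoli theorem) or equal to $D_0h$, respectively.
Both $H$ and $H^{-1}$ map fixed points to fixed points. Let $x\notin\Fix\Phi$.
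For large $k$, the $h_k$-image of a short segment through $x$ lies in a flow box
at $H(x)$, where it runs forward along a single flow line. The same is then true
of its $H$-image, and the argument applies to $H^{-1}$ as well. So $H$ is an
oriented local equivalence from all of $X$ onto $Y$, and Lemma \ref{lem:tau}
provides $\tau$.
\end{proof}

Consequently the Lipschitz classification \cite[Prop.~1.3]{BW2} holds for germs.
So does the smooth classification \cite[Thm.~1.2]{BW}, according to which a
$C^1$-orbit equivalence exists exactly when $A$ and $\alpha B$ are similar for
some $\alpha\in\R^+$.

\medskip

It remains to relate these results to earlier ones. The equivalence of
(ii)--(iv) in Theorem \ref{thmA} is due to Kuiper and Ladis. He \cite{He} gave
an elementary proof for conjugacies, and Berger and Wynne \cite{BW} gave one for
orbit equivalences. In \cite{BW2} the latter authors drop the orientation
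hypothesis, and classify linear flows up to equivalences that are H\"older near
$0$ for some exponent, or for all exponents below $1$. In \cite{BW,BW2,He} the
homeomorphism is defined, and preserves orbits, on the whole space. For germs
the hyperbolic case is classical, but no proof that covers Jordan blocks on the
imaginary axis appears to be available.

Detecting blocks by orbits that come close to prescribed points is Kuiper's
idea, developed further in the cores of \cite{BW}. In fact, the spaces
$V_n^\Phi$ are the iterated cores of \cite[Sec.~3]{BW}. What is new is their
description by repeated visits of confined orbits. Recovering multiplicities
from dimensions of spaces of periodic points follows \cite{BW,He}. For global
equivalences, the conclusion of Lemma \ref{lem:per} is obtained in
\cite[Sec.~4]{BW} through maps of tori, and minimal periods are studied again in
\cite{BW2}. The proof given here is a rotation number argument.

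The use of ratios of Lyapunov exponents to measure H\"older regularity goes back
to \cite{BW2,MM}, and \cite{BW2} also analyses global $\beta$-H\"older relations
for fixed $\beta$. No priority is claimed for the construction in Theorem
\ref{thmB}(ii), or for the special case of global equivalences between
hyperbolic flows. The contribution of Theorem \ref{thmB} is the matching
obstruction (i), for germs and with an arbitrary central part.

\section{Equivalence of two-parameter linear actions}\label{sec6}

Call two linear actions $\Phi,\Psi$ of $\R^2$ {\bf locally conjugate} at $0$ if a
homeomorphism $h$ between neighbourhoods of $0$, with $h(0)=0$, satisfies
$h(\Phi_tx)=\Psi_th(x)$ whenever $\Phi_sx$ stays in the domain of $h$ as $s$
runs along some path from $0$ to $t$, and $h^{-1}$ has the analogous property.
Linear maps that are topologically but not linearly conjugate were found by
Cappell and Shaneson \cite{CS}. Their examples are periodic, and the mechanism
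below is a different one.

Let $m\in\{5,7\}$ and $E=\R[z]/(z^m)$, with the Euclidean norm of the
coefficients of $p=p_0+\dots+p_{m-1}z^{m-1}$. For $t=(t_1,t_2)\in\R^2$ put
$e_t=\exp(t_1z+t_2z^2)\in E$. Define two unipotent actions on
$E\times\R=\R^{m+1}$ by
\begin{equation}\label{eq:act}
\Phi_t(p,y)=(e_tp,\,y)\,,\qquad\Psi_t(p,y)=(e_tp,\,y+t_2p_0)\,.
\end{equation}
The map $h(p,y)=(p,y+u(p))$ conjugates them, provided that $u$ is continuous and
\begin{equation}\label{eq:cob}
u(e_tp)=u(p)+t_2p_0\,.
\end{equation}
Such a $u$ will be found by showing that $t_2p_0$ is small whenever $p_0$ is
small and $p$, $e_tp$ remain bounded.

Write $\Pi p=(p_3,\dots,p_{m-1})$ and $\ell(t)=\max\{|t_1|,|t_2|^{1/2}\}$. For
$\lambda>0$ put $\delta_\lambda p=p(z/\lambda)$ and
$\delta_\lambda t=(t_1/\lambda,t_2/\lambda^2)$. Then
$$
\delta_\lambda(e_tp)=e_{\delta_\lambda t}\,\delta_\lambda p\,,\qquad
\ell(\delta_\lambda t)=\ell(t)/\lambda\,,\qquad
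|\Pi\delta_\lambda p|\le\lambda^{-3}|p|\quad(\lambda\ge1)\,.
$$
For $|p|<1\le r$, let $D_r(p)$ be the connected component of $0$ in
$\{t:|e_tp|<r\}$.

\begin{lem}\label{lem:est}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item If $m=5$, then $|p_0|\,\ell(t)^3\le C$ for all $|p|<1$ and $t\in D_2(p)$.
\item If $m=7$, then $|p_0|\,\ell(t)^3\le C(|p|+|e_tp|)$ for all $p$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $|p_0^{(k)}|\lambda_k^3\to\infty$, where $|p^{(k)}|<1$ and
$\lambda_k=\ell(t^{(k)})$ with $t^{(k)}\in D_2(p^{(k)})$. Then
$\lambda_k\to\infty$. Along a subsequence, the unit vectors
$P^{(k)}=\delta_{\lambda_k}p^{(k)}/|\delta_{\lambda_k}p^{(k)}|$ converge to some
$P\ne0$. For all $t\in D_2(p^{(k)})$,
$$
\bigl|\Pi\bigl(e_{\delta_{\lambda_k}t}P^{(k)}\bigr)\bigr|
\le\frac{2}{|p_0^{(k)}|\lambda_k^3}\to0\,.
$$
Taking $t=0$ shows that $P$ has degree $n\le2$. By connectedness, $\ell$ takes
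every value in $[0,\lambda_k]$ on $D_2(p^{(k)})$. Hence for every $\mu\in(0,1]$
there is an $s$ with $\ell(s)=\mu$ and $\Pi(e_sP)=0$. Apply $\mu^n\delta_\mu$,
and let $\mu\to0$. This yields an $s$ with $\ell(s)=1$ and $\Pi(e_sz^n)=0$.

So two consecutive Taylor coefficients of $\exp(s_1z+s_2z^2)=\sum_jc_jz^j$
vanish, namely $c_{3-n}$ and $c_{4-n}$. Since
$(j+1)c_{j+1}=s_1c_j+2s_2c_{j-1}$, all later ones vanish too. This is absurd,
because the function is not a polynomial.

(ii) Let $\ell(s)=1$. The linear map $P\mapsto(\Pi P,\Pi(e_sP))$ is injective, by
a Wronskian argument familiar from Pad\'e approximation. Indeed, suppose that
$P\ne0$ and $Q=e_sP$ are both represented by polynomials of degree at most $2$.
Then $Q\ne0$, and the polynomial
$$
Q'P-QP'-(s_1+2s_2z)PQ
$$
has degree at most $5$ and is divisible by $z^6$. So it vanishes. This is
impossible, because $Q'P-QP'$ has smaller degree than $PQ$.

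By compactness, $|P|\le C(|\Pi P|+|\Pi(e_sP)|)$ uniformly for $\ell(s)=1$. If
$\lambda=\ell(t)\ge1$, apply this to $P=\delta_\lambda p$ and
$s=\delta_\lambda t$, noting that $P_0=p_0$. If $\ell(t)<1$, the claim is
trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
Let $m=7$, and define
$$
u(p)=\inf\nolimits_t\bigl(|e_tp|-t_2p_0\bigr)-\inf\nolimits_t|e_tp|\,.
$$
By Lemma \ref{lem:est}(ii),
$|t_2p_0|\le C|p_0|^{1/3}(|p|+|e_tp|)^{2/3}$. It follows that
$|e_tp|-t_2p_0\le|p|$ implies $|e_tp|\le C_1|p|$, with a constant $C_1\ge1$. So
both infima can be taken over $\Theta(p)=\{t:|e_tp|\le C_1|p|\}$, and
$$
|u(p)|\le C|p_0|^{1/3}|p|^{2/3}\,.
$$
Thus $u$ is continuous at every point with $p_0=0$. Near a point with $p_0\ne0$,
the sets $\Theta(p)$ lie in one compact set by Lemma \ref{lem:est}(ii), so $u$
is continuous there as well. Translating the variable in the infima gives
\eqref{eq:cob}. Hence the actions \eqref{eq:act} are topologically conjugate.

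On the other hand, the vectors $\Phi_tx-x$ span $zE\times\{0\}$, whereas the
vectors $\Psi_tx-x$ span $zE\times\R$. The dimensions $6$ and $7$ of these spaces
are unchanged by linear conjugacy and by automorphisms of $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
Let $m=5$.

\smallskip\noindent
{\em Step I: a local conjugacy.} For $|p|<1$, put $u(p)=0$ if $p_0=0$, and
otherwise
$$
u(p)=-p_0\int_1^2S_r(p)\,{\rm d}r\,,\qquad S_r(p)=\sup\{t_2:t\in D_r(p)\}\,.
$$
If $t\in D_1(p)$, then $D_r(e_tp)=D_r(p)-t$, so \eqref{eq:cob} holds. Lemma
\ref{lem:est}(i) gives $|u(p)|\le C|p_0|^{1/3}$, so $u$ is continuous where
$p_0=0$.

Near a point $p$ with $p_0\ne0$, the same lemma confines all sets $D_2(p')$ to
one compact set. Given $0<\eta<1$, it follows for $p'$ close to $p$ that
$$
D_r(p')\subset D_{r+\eta}(p)\,,\qquad D_r(p)\subset D_{r+\eta}(p')
\qquad\forall\,1\le r\le2-\eta\,.
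$$
As the $S_r$ are uniformly bounded near $p$, the two integrals differ by at most
$C\eta$. So $u$ is continuous, and $h(p,y)=(p,y+u(p))$ is a local conjugacy on
$\{|p|<1\}\times\R$.

\smallskip\noindent
{\em Step II: preparations.} For $s\ne0$, the linear map
$L_sP=(P_0,\Pi P,\Pi(e_sP))$ from $E$ to $\R^5$ is invertible. Indeed, with $c_j$
as above, its determinant is, up to sign,
$c_2^2-c_1c_3=\frac1{12}s_1^4+s_2^2$. Take $s=(6,6\sqrt3)$, for which
$$
e_s=1+6z+(18+6\sqrt3)z^2+36(1+\sqrt3)z^3+108(1+\sqrt3)z^4\,.
$$
Multiplying out shows that $P^*=1-(3+\sqrt3)z+6z^2$ satisfies
\begin{equation}\label{eq:pade}
e_sP^*=1+(3-\sqrt3)z+6z^2\,.
\end{equation}

Suppose now that $h\circ\Phi_t=\Psi_{\theta t}\circ h$ for all $t$, with a
homeomorphism $h$ of $\R^6$ and an automorphism $\theta$ of $\R^2$. The
$\Phi$-stabiliser of $(z^3,0)$ is the line $t_1=0$. If $\Psi_t$ fixes $(p,y)$ for
some $t$ with $t_1\ne0$, then $zp=0$, and $(p,y)$ is fixed by all of $\R^2$. Hence
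$\theta$ preserves the line $t_1=0$, that is,
$\theta t=(at_1,bt_1+ct_2)$ with $ac\ne0$.

Put $t^{(k)}=(6k,6\sqrt3k^2)$. Let $Z^\Phi$ be the set of all $x$ for which there
are $x_k\to x$ with $\Phi_{t^{(k)}}x_k\to x$. Define $Z^\Psi$ in the same way,
using $\Psi_{\theta t^{(k)}}$. Then $h(Z^\Phi)=Z^\Psi$.

\smallskip\noindent
{\em Step III: comparing dimensions.} Given $p\in\spn\{z^2,z^3,z^4\}$, define
$P^{(k)}$ and $p^{(k)}$ by
$$
L_sP^{(k)}=\bigl(p_2/6,\ p_3/k,\ p_4/k^2,\ p_3/k,\ p_4/k^2\bigr)\,,\qquad
P^{(k)}=k^2\delta_kp^{(k)}\,.
$$
Then $P^{(k)}\to\frac16p_2P^*$, and $e_sP^{(k)}=k^2\delta_k(e_{t^{(k)}}p^{(k)})$.
By \eqref{eq:pade}, both $p^{(k)}$ and $e_{t^{(k)}}p^{(k)}$ tend to $p$. So
$Z^\Phi$ contains the four-dimensional space $\spn\{z^2,z^3,z^4\}\times\R$.

Now let $(p,y)\in Z^\Psi$, with approximating points $(p^{(k)},y_k)$. Put
$P^{(k)}=k^2\delta_kp^{(k)}$ and $s^{(k)}=\delta_k\theta t^{(k)}$, so that
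$s^{(k)}\to(6a,6\sqrt3c)\ne0$. The $y$-component of \eqref{eq:act} gives
$s_2^{(k)}P_0^{(k)}\to0$, and hence $P_0^{(k)}\to0$. The other four components of
$L_{s^{(k)}}P^{(k)}$ tend to $0$ as well, because $p^{(k)}$ and
$e_{\theta t^{(k)}}p^{(k)}$ are bounded. Therefore $P^{(k)}\to0$, which forces
$p_0=p_1=p_2=0$. So $Z^\Psi$ lies in the three-dimensional space
$\spn\{z^3,z^4\}\times\R$. This contradicts invariance of domain.
\end{proof}

\end{document}
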